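\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\PConf}{\mathrm{PConf}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\SConf}{\widetilde{\mathrm{Conf}}}
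\newcommand{\bY}{\overline{Y}}

\title{Failure of motivic homological stability in subexponential ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the classical stable range for configuration spaces does not hold for the motivic cohomology of general varieties: unstable classes of weight $q$ can occur for a number of points that is exponential in $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the interior of a connected manifold with non-empty boundary, and let $C_n(M)$ be the space of $n$-element subsets of $M$. Bringing in a new point from the boundary defines a map $C_{n-1}(M)\to C_n(M)$. McDuff and Segal determined its effect on homology in low degrees.

\begin{theo}[\cite{McDuff,Segal}]\label{t:classical}
The map $\HH_i(C_{n-1}(M);\Z)\to \HH_i(C_n(M);\Z)$ is an isomorphism whenever $2i\leq n-1$.
\end{theo}

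This range is linear, and it does not depend on $M$. Horel \cite{Horel} and Horel--Palmer \cite{HP} began to carry the theorem over to motives. Let $K$ be a number field. We call a non-empty $K$-variety $X$ \emph{admissible} if it is given as $Y-D$, where $Y$ is smooth, quasi-projective and geometrically connected, and $D$ is a smooth closed subscheme with a $K$-point $o$. Write $\Conf_n(X)$ for the unordered configuration scheme, and $\SConf_n(X)$ for the stacky version used in \cite{HP}. There are maps of motives
\begin{equation}\label{eq:stab}
\sigma\colon M(\SConf_{n-1}(X))\to M(\SConf_n(X)),\qquad
\sigma\colon M(\Conf_{n-1}(X))\to M(\Conf_n(X)),
\end{equation}
recalled in \S\ref{stabilization}. By \cite[Theorem 1.2]{HP}, they induce isomorphisms on \emph{\'etale} motivic cohomology in the classical range if the \'etale motive of $X$ is mixed Tate. For motivic cohomology itself, that theorem treats $\SConf_n(\A^d)$ and gives isomorphisms on $\HH^{p,q}$ for $p\leq (n-1)/2-1$.

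This leaves the basic question of whether Theorem \ref{t:classical} holds for the motivic cohomology of every admissible variety. We show that it does not, and that no subexponential range can replace the classical one.

\begin{theo}[Theorems \ref{t:real} and \ref{t:all}]\label{t:main}
Let $K$ be a number field.
\begin{enumerate}
\item Let $X=Y-D$ be admissible of dimension $d$. Suppose that a smooth projective compactification of $Y$ has $s\geq 2$ connected components at some real place of $K$. If
\[
q+3\;\leq\; n\;\leq\;\frac{2^{q-1}}{q+2^{d+3}},
\]
then $\sigma^*$ is injective neither on $\HH^{q+2,q}(\SConf_n(X);\Z/2)$ nor on $\HH^{q+3,q}(\SConf_n(X);\Z)$. If moreover $s>n$, the same is true for the scheme $\Conf_n(X)$.
\item For any $K$ and any $n\geq 10$, put $q=\lceil 2\log_2 n\rceil+2$. There are an admissible $X$ and a degree $p\in\{q+2,q+3\}$ such that $\sigma^*$ is not injective on $\HH^{p,q}(\Conf_n(X);\Z/2)$.
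\end{enumerate}
\end{theo}

For instance, take the projective curve with affine equation $y^2=-\prod_{j=1}^{2s}(x-j)$ over $\Q$ and remove the point $(1,0)$. For $s=2$ this is a punctured elliptic curve $X$, and $\SConf_n(X)$ has no subexponential stable range. For $s=38$, stabilization is not injective on $\HH^{14,11}(\Conf_{37}(X);\Z)$, well inside the classical range. There are also counterexamples that satisfy every hypothesis of the \'etale theorem of \cite{HP} (Example \ref{ex:tate}).

The theorem is close to optimal in two respects. With finite coefficients, $\sigma^*$ is injective on $\HH^{p,q}(\SConf_n(X))$ in the classical range for every admissible $X$ as long as $p\leq q+1$ (Proposition \ref{p:positive}). So the failure occurs in the first possible degree. Also, classes of the kind used in part (1) cannot exist for $n>2^q$ (Theorem \ref{t:upper}).

The source of the instability is a statement about unramified cohomology, proven in \S\ref{real}. Let $C$ be one of several real components of a smooth projective variety $\bY$. The characteristic function of $C^n\subset\bY(\R)^n$ depends on all $n$ variables, so it does not come from an \'etale class of degree less than $n$. We show that it nevertheless comes from an unramified class of degree $\log_2n+\log_2\log_2n+O(1)$. The reason is that $C^n$ can be cut out by one inequality whose boundary is a variety on which $-1$ is a sum of $O(n\log n)$ squares. In \S\ref{instability} we turn the discrepancy between unramified and \'etale cohomology into an unstable motivic class. In \S\ref{general} we replace the real place by a finite one, which proves part (2).

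\begin{rem}
The separation of real components by quadratic forms and by unramified classes is due to Mah\'e \cite{Mahe} and to Colliot-Th\'el\`ene and Parimala \cite{CTP}. For $\bY^n$, the theorem of \cite{CTP} applies in degrees above $n\dim\bY$. Making a symbol unramified by splitting its residues is the method of \cite{CTO}; see \cite{BP} for recent real examples. The new point here is the logarithmic degree, and its consequence for stability. Earlier negative results on symmetric powers \cite{Litt} concern the Grothendieck ring and come from holomorphic forms. Stabilization of the rational Chow groups of symmetric powers is conjectured in \cite{KV}; see \cite{ChenHu} for projective spaces. Our classes are $2$-torsion and have $p<2q$, so they do not bear on that conjecture.
\end{rem}

\begin{rem}
We do not decide whether, for fixed $X$ and a fixed bidegree, stability holds for all sufficiently large $n$. For $\SConf_n$ a single variety rules out all subexponential ranges. For the schemes $\Conf_n$ the variety depends on $q$, so what is ruled out is a subexponential range valid for all varieties, or even for all curves over $\Q$.
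\end{rem}

Throughout, $K$ is a number field and $F$ is a field of characteristic different from $2$. \'Etale cohomology has coefficients in $\Z/2$ unless we say otherwise. We write $(a)\in\HH^1_{et}(F)$ for the class of $a\in F^\times$, and $\rho=(-1)$.

\section{Motives}

\subsection{Generalities}

In this section $F$ has characteristic zero. We work in Voevodsky's category $\DM(F)$ of effective motives, which embeds fully faithfully in the stable category. For an object $M$ we put $\HH^{p,q}(M;\Lambda)=\Hom(M,\Lambda(q)[p])$. For a smooth quasi-projective $X$, let $\PConf_n(X)\subset X^n$ be the complement of the diagonals. Then $\Conf_n(X)=\PConf_n(X)/\Sigma_n$. The motive of $\SConf_n(X)$ is the homotopy orbit object $M(\PConf_n(X))_{h\Sigma_n}$ \cite[Lemma 3.2]{HP}.

\subsection{Unramified classes}

Let $\cH^i$ be the Nisnevich sheaf associated with $\HH^i_{et}$. It is homotopy invariant and has transfers, so it is an object of $\DM(F)$, and we put $\cH^i(M)=\Hom(M,\cH^i)$. For $V$ smooth and connected, $\cH^i(V)$ is the group of classes in $\HH^i_{et}(F(V))$ with zero residue at every point of codimension one of $V$ \cite{BO}. Since $\Hom(M(V),\cH^i[j])=0$ for $j<0$, we have
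\begin{equation}\label{eq:invariants}
\cH^i(M(V)_{hG})=\cH^i(V)^G
\end{equation}
for any finite group $G$ acting on $V$.

Let $\epsilon$ be the change of topology from \'etale to Nisnevich. The Beilinson--Lichtenbaum theorem \cite{V2,V3} gives a cofiber sequence
\begin{equation}\label{eq:BL}
\Z/m(q)\longrightarrow R\epsilon_*\mu_m^{\otimes q}\longrightarrow T_m(q),\qquad T_m(q)=\tau_{>q}R\epsilon_*\mu_m^{\otimes q}.
\end{equation}
The lowest cohomology sheaf of $T_2(q)$ is $\cH^{q+1}$, in degree $q+1$. Thus $u\in\cH^{q+1}(M)$ determines a class $\tilde u\in\HH^{q+1}(M;T_2(q))$, and the boundary map of \eqref{eq:BL} then gives a class
\[
\partial u\in\HH^{q+2,q}(M;\Z/2).
\]
We write $\beta\partial u\in\HH^{q+3,q}(M;\Z)$ for its integral Bockstein. Both are natural in $M$.

Let $P$ be a finite set of $F$-points of a smooth scheme $V$. For a cohomology class $e$ on $V$, put $e(P)=\sum_{y\in P}y^*e$. We say that $P$ is \emph{null in degree $p$} if $e(P)=0$ for all $e\in\HH^p_{et}(V)$.

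\begin{lemm}\label{l:detect}
Let $u\in\cH^{q+1}(V)$ satisfy $u(P)\neq0$.
\begin{enumerate}
\item If $P$ is null in degree $q+1$, then $\partial u\neq0$.
\item If $F=\R$ and $P$ is null in degree $q+2$, then $\beta\partial u\neq0$, and hence $\partial u\neq 0$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $p>q$, the map $\HH^p_{et}(F)\to\HH^p(F;T_2(q))$ is an isomorphism. If $\partial u=0$, then $\tilde u$ is the image of some $e\in\HH^{q+1}_{et}(V)$, and $e(P)=u(P)\neq0$. This proves (1).

Let $b$ be the Bockstein of $\Z/2\to\Z/4\to\Z/2$, which acts compatibly on the three terms of \eqref{eq:BL}. If $\beta\partial u=0$, then $b\partial u=0$. So $b\tilde u$ is the image of some $e\in\HH^{q+2}_{et}(V)$, and $e(P)=b(u(P))=b(\rho^{q+1})$. Complex conjugation acts on $\mu_4^{\otimes q}$ by $(-1)^q$, so in weight $q$ we have $b(\rho^j)=(j+q)\rho^{j+1}$. Thus $e(P)=\rho^{q+2}\neq0$, which proves (2).
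\end{proof}

\subsection{Products}

Let $(V,o)$ be a pointed scheme. Let $\pi_i$ be the endomorphism of $V^n$ that replaces the $i$-th coordinate by $o$. A cohomology class on $V^n$ is \emph{reduced} if it is killed by every $\pi_i^*$. The operator $\Pi=\prod_i(1-\pi_i^*)$ is a projector onto the reduced classes. We use the same words for classes on $B\times V^n$.

\begin{lemm}\label{l:cube}
Let $V$ be smooth and geometrically connected, and let $p<n$. Then every reduced class in $\HH^p_{et}(V^n)$ is zero. For any $F$-point $o'\neq o$, the set $\{o,o'\}^n$ is null in degree $p$. The same holds for the mod $2$ Borel cohomology of $V^n$ if $V$ is a connected finite CW complex with an involution fixing $o$ and $o'$.
\end{lemm}

\begin{proof}
By the K\"unneth formula, the reduced part of the cohomology over $\overline F$ is a tensor product of $n$ graded groups that lie in positive degrees. The projector $\Pi$ acts on the Hochschild--Serre spectral sequence, which gives the first claim. The second follows because $e(\{o,o'\}^n)$ is the value of $\Pi e$ at $(o',\dots,o')$. The topological case is proven in the same way.
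\end{proof}

\section{The stabilization map}\label{stabilization}

Let $\Delta$ be a smooth closed subscheme of a smooth scheme $V$, with punctured normal bundle $N_0$. Levine \cite[\S5.2]{Levine} constructs a map $M(N_0)\to M(V-\Delta)$ whose composite with $M(V-\Delta)\to M(V)$ is induced by $N_0\to\Delta\to V$; see \cite[Proposition 4.2]{HP}.

Let $X=Y-D$ be admissible, and fix a non-zero normal vector to $D$ at $o$. Take for $V$ the open subscheme of $\PConf_n(Y)$ where the first $n-1$ points lie in $X$, and take $\Delta=\PConf_{n-1}(X)\times D$. Levine's map and the normal vector give a $\Sigma_{n-1}$-equivariant map $M(\PConf_{n-1}(X))\to M(\PConf_n(X))$. On homotopy orbits it induces the first map in \eqref{eq:stab}. This is \cite[Construction 4.5]{HP}. The second map in \eqref{eq:stab} is obtained in the same way, with $V\subset\Conf_n(Y)$ the open subscheme of configurations having at most one point in $D$, and $\Delta=\Conf_{n-1}(X)\times D$.

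For the counterexamples we need only the following consequence of the construction. The composites
\begin{equation}\label{eq:property}
\begin{gathered}
M(\PConf_{n-1}(X))\to M(\PConf_n(X))\to M(Y^n),\\
M(\Conf_{n-1}(X))\to M(\Conf_n(X))\to M(\Conf_n(Y))
\end{gathered}
\end{equation}
are induced by the morphisms of schemes that append the point $o$.

\begin{lemm}\label{l:kernel}
\begin{enumerate}
\item Let $u\in\cH^i(Y^n)$ be reduced and $\Sigma_n$-invariant. There is a class $\bar u\in\cH^i(\SConf_n(X))$ with $\sigma^*\bar u=0$ whose pullback to $\PConf_n(X)$ is the restriction of $u$.
\item Let $E\in\DM(K)$ and let $\xi\colon M(Y^n)\to E$ be reduced. There is a map $\bar\xi\colon M(\Conf_n(X))\to E$ with $\sigma^*\bar\xi=0$ whose pullback to $\PConf_n(X)$ is the restriction of $\sum_{g\in\Sigma_n}g^*\xi$.
\end{enumerate}
\end{lemm}

\begin{proof}
In (1), the class $\bar u$ exists by \eqref{eq:invariants}. For the same reason, $\sigma^*\bar u$ is determined by its pullback to $\PConf_{n-1}(X)$. By \eqref{eq:property}, this is the restriction of $u$ to a locus where the last coordinate is $o$, so it is zero.

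In (2), transfer $\xi$ along the finite \'etale map $\PConf_n(Y)\to\Conf_n(Y)$, and let $\bar\xi$ be the restriction of the result to $\Conf_n(X)$. Transfer commutes with base change, which gives the formula for the pullback. The base change of the covering along $\Conf_{n-1}(X)\to\Conf_n(Y)$ is a disjoint union of $n$ copies of $\PConf_{n-1}(X)$. On each copy one coordinate equals $o$, so $\xi$ vanishes there. Hence $\sigma^*\bar\xi=0$ by \eqref{eq:property}.
\end{proof}

Before using this lemma, we record the degrees in which nothing can go wrong.

\begin{prop}\label{p:positive}
Let $X$ be admissible, let $m\geq1$ and let $2p\leq n-1$. Then $\sigma^*$ is injective on $\HH^{p,q}(\SConf_n(X);\Z/m)$ if $p\leq q+1$, and is an isomorphism if $p\leq q$.
\end{prop}

\begin{proof}
If $M$ is a homotopy colimit of motives of smooth schemes, then $\HH^j(M;T_m(q))=0$ for $j\leq q$. By \eqref{eq:BL}, the map $\HH^{p,q}(M;\Z/m)\to\HH^p_{et}(M;\mu_m^{\otimes q})$ is therefore bijective for $p\leq q$ and injective for $p=q+1$. The Betti realization of $\sigma$ is the classical map \cite[Lemma 4.7]{HP}. So $\sigma^*$ is bijective on $\HH^p_{et}$ by Theorem \ref{t:classical} and the Hochschild--Serre spectral sequence. This last step is case (1) of the proof of \cite[Theorem 3.7]{HP}, which does not use the mixed Tate hypothesis.
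\end{proof}

\section{Unramified classes on powers of a real variety}\label{real}

\subsection{Sums of squares}

We use two standard facts. First, in any field $F$, a product or quotient of two non-zero sums of $2^l$ squares is a sum of $2^l$ squares (Pfister; see \cite[Chapter X]{Lam}). Second, a Pfister form is isotropic if and only if it is hyperbolic, if and only if its symbol in Galois cohomology is zero (\cite[Chapter X]{Lam} and \cite{V2}). In particular, $\rho^q=0$ if $-1$ is a sum of fewer than $2^q$ squares.

The next lemma is well known; sharper bounds are discussed in \cite{CTJ}.

\begin{lemm}\label{l:pythagoras}
Let $F$ be a finitely generated extension of $K$ of transcendence degree at most $d$.
\begin{enumerate}
\item If $F$ has no ordering, then $-1$ is a sum of $2^{d+2}$ squares in $F$.
\item If $F$ has an ordering, then every element that is positive in all orderings is a sum of $2^{d+3}$ squares.
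\end{enumerate}
\end{lemm}

\begin{proof}
The field $F(\sqrt{-1})$ has $2$-cohomological dimension at most $d+2$. In case (1) the absolute Galois group of $F$ is torsion-free, so the same bound holds for $F$ \cite{Serre}. Then $\rho^{d+3}=0$, so the sum of $2^{d+3}$ squares is a hyperbolic form. Its subform of dimension $2^{d+2}+1$ is therefore isotropic.

In case (2), let $a$ be such an element. The field $F(\sqrt{-a})$ has no ordering, so $-1=\sum_l(x_l+y_l\sqrt{-a})^2$ with $2^{d+2}$ terms. Hence $a\sum y_l^2=1+\sum x_l^2\neq0$, and $a$ is a quotient of two sums of $2^{d+3}$ squares.
\end{proof}

\begin{lemm}\label{l:tree}
If $w_1,\dots,w_n$ are squares in $F$ and $n\leq2^k$, then $\sum_{i<j}w_iw_j$ is a sum of $k2^{k-1}$ squares.
\end{lemm}

\begin{proof}
Adding zeros, we may assume that $n=2^k$. Split the indices into two halves. By induction on $k$, the pairs inside the two halves contribute $2(k-1)2^{k-2}$ squares in total. The remaining pairs contribute a product of two sums of $2^{k-1}$ squares, which is a sum of $2^{k-1}$ squares.
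\end{proof}

\subsection{Classes of logarithmic degree}

\begin{theo}\label{t:log}
Let $\bY$ be a smooth, projective, geometrically connected $K$-variety of dimension $d$, with a $K$-point $o$. Let $v$ be a real place, and let $C_1,\dots,C_n$ be connected components of $\bY(K_v)$, not necessarily distinct, that do not contain $o$. Assume that $n\geq2$ and
\begin{equation}\label{eq:range}
2n(q+2^{d+3})\leq2^q.
\end{equation}
Then there is a reduced class $u\in\cH^{q+1}(\bY^n)$ whose value at $y\in\bY(K_v)^n$ is $\rho^{q+1}$ if $y\in C_1\times\dots\times C_n$, and is zero otherwise. If all the $C_i$ are equal, then $u$ can be chosen $\Sigma_n$-invariant.
\end{theo}

\begin{proof}
Embed $\bY$ in a projective space, and let $U\subset\bY$ be the affine open subscheme where the sum of the squares of the coordinates is non-zero. Let $R$ be the disjoint union of the spaces $\bY(K_{v'})$ over all real places $v'$. It is compact and consists of points of $U$. The algebra $\mathcal O(U)\otimes_\Q\R$ separates the points of $R$. By the Stone--Weierstrass theorem, every continuous function on $R$ is therefore a uniform limit of elements of $\mathcal O(U)$.

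Put $\delta=3/(16n)$. For each $i$, choose a square $w_i\in\mathcal O(U)$ with
\[
w_i<\delta\ \text{ on }C_i,\qquad w_i>1-\delta\ \text{ on }R-C_i,
\]
using the same function for equal components. It is not constant, since $o\notin C_i$. The function $w_i^2-w_i+\delta$ is positive on $R$. By the Artin--Lang theorem, it is positive in every ordering of $K(\bY)$. By Lemma \ref{l:pythagoras}, it is a sum of $2^{d+3}$ squares in $K(\bY)$.

Regard $w_i$ as a function of the $i$-th coordinate of $U^n$, and set
\[
W=w_1+\dots+w_n,\qquad f=W-\tfrac12,\qquad u_0=(f)\cup\rho^q\in\HH^{q+1}_{et}(K(\bY^n)).
\]
We claim that $u_0\in\cH^{q+1}(\bY^n)$. Its residue along a prime divisor $H$ is $\mathrm{ord}_H(f)\rho^q$. So it is enough to show that $-1$ is a sum of fewer than $2^q$ squares in $K(H)$ whenever $f$ has a zero or a pole along $H$.

Suppose that $H$ does not meet $U^n$. Then $K(H)$ contains the function field of a component of $\bY-U$. That field has no ordering, so $-1$ is a sum of $2^{d+2}<2^q$ squares by Lemma \ref{l:pythagoras}.

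Suppose that $H$ meets $U^n$, so that $f$ vanishes on $H$. If $H$ did not dominate the $i$-th factor, it would be the preimage of a divisor in that factor. This is impossible, because $n\geq2$ and the functions $w_j$ with $j\neq i$ are not constant. So $H$ dominates every factor, and each $w_i^2-w_i+\delta$ is a sum of $2^{d+3}$ squares in $K(H)$. In this field $W=1/2$, and therefore
\[
-\frac1{16}=W^2-W+n\delta=\sum_{i=1}^n(w_i^2-w_i+\delta)+2\sum_{i<j}w_iw_j.
\]
Let $k=\lceil\log_2n\rceil$, so that $2^k<2n$ and $k<q$. By Lemma \ref{l:tree} and \eqref{eq:range}, the right-hand side is a sum of
\[
n2^{d+3}+k2^k<2n(2^{d+3}+q)\leq2^q
\]
squares. This proves the claim.

On $C_1\times\dots\times C_n$ we have $W<3/16$, and on the rest of $\bY(K_v)^n$ we have $W>1-\delta>1/2$. So $u_0$ has the required values. The reduced class $u=\Pi u_0$ has the same values, because $o$ lies in none of the $C_i$. If the $C_i$ are equal, then $f$ is symmetric, and hence so is $u$.
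\end{proof}

\subsection{A converse}

The bound \eqref{eq:range} is sharp up to a factor linear in $q$. The proof adapts Voevodsky's use of the Milnor operations in \cite{V2}. This subsection is not needed for Theorem \ref{t:main}.

\begin{theo}\label{t:upper}
Let $(V,o)$ be a pointed smooth geometrically connected variety over $\R$, and let $q\geq1$. If a reduced class $u\in\cH^{q+1}(V^n)$ is non-zero at some real point, then $n\leq2^q$.
\end{theo}

\begin{proof}
Let $H$ be the motivic spectrum representing mod $2$ motivic cohomology. Let $H\to H_{et}$ be its \'etale localization, and let $T$ be the cofiber. In weight $q\geq0$, this sequence gives \eqref{eq:BL}. Since localization is a functor, the Milnor operation $Q_j$, of bidegree $(2^{j+1}-1,2^j-1)$, acts compatibly on all three spectra. We have
\[
H^{*,*}(\R)=\mathbf F_2[\rho,\tau],\qquad H_{et}^{*,*}(\R)=\mathbf F_2[\rho,\tau^{\pm1}],
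\]
and $T^{*,*}(\R)$ is the quotient of the second by the first.

The coaction of the dual Steenrod algebra is multiplicative. It fixes $\rho$ and sends $\tau$ to $\tau+\rho\tau_0$. The operation $Q_j$ is dual to $\tau_j$, and $\tau_j^2\equiv\rho\tau_{j+1}$ modulo the generators $\xi_l$ \cite[\S\S12--13]{V1}. So, modulo these generators, the coaction sends $\tau^{2^j}$ to $\tau^{2^j}+\rho^{2^{j+1}-1}\tau_j$. It follows that $Q_j(\tau^{2^j})=\rho^{2^{j+1}-1}$, and that $Q_j$ commutes with multiplication by $\rho$ and by $\tau^{2^{j+1}}$. Hence
\[
Q_j(\rho^a\tau^{-2^j})=\rho^{a+2^{j+1}-1}\tau^{-2^{j+1}}.
\]

The class $\tilde u\in T^{q+1,q}(V^n)$ has value $\rho^{q+1}\tau^{-1}$ at the given point. Therefore
\[
x=Q_{q-2}\cdots Q_1Q_0\,\tilde u\in T^{2^q,2^{q-1}}(V^n)
\]
is a reduced class with value $\rho^{2^q}\tau^{-2^{q-1}}\neq0$ at that point. (For $q=1$, take $x=\tilde u$.) Its boundary lies in $\HH^{2^q+1,2^{q-1}}(V^n;\Z/2)$, which vanishes because $V^n$ is smooth. So $x$ comes from a non-zero reduced \'etale class of degree $2^q$. Lemma \ref{l:cube} gives $n\leq2^q$.
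\end{proof}

\section{Instability for disconnected real loci}\label{instability}

In this section $X=Y-D$ is admissible of dimension $d$. We fix a smooth projective compactification $\bY$ of $Y$ and a real place $v$, and we identify $K_v$ with $\R$. Let $C_0$ be the component of $\bY(\R)$ that contains $o$.

\begin{lemm}\label{l:arcs}
Let $C_1,\dots,C_n$ be components of $\bY(\R)$ other than $C_0$, either all equal or all distinct. There are distinct points $a_i\in C_0\cap X(\R)$ and $b_i\in C_i\cap X(\R)$ such that the set
\[
P=\{a_1,b_1\}\times\dots\times\{a_n,b_n\}\subset\PConf_n(X)(\R)
\]
is null in every degree less than $n$.
\end{lemm}

\begin{proof}
The set $X(\R)$ is dense in $\bY(\R)$. We first find paths $\gamma_i$ in $X(\C)$, from a point $a_i\in C_0$ to a point $b_i\in C_i$, such that the sets $\gamma_i\cup\overline{\gamma_i}$ are pairwise disjoint. If $d\geq2$, then $X(\C)$ is connected of real dimension at least $4$, and paths in general position will do.

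If $d=1$, the quotient of $\bY(\C)$ by conjugation is a compact connected surface with boundary $\bY(\R)$. In it we choose disjoint arcs from $C_0$ to the $C_i$, avoiding the image of the finite set $(\bY-X)(\C)$, and we lift them. If the $C_i$ are equal, we take parallel copies of one arc. If they are distinct, we choose the arcs one at a time, using the fact that an arc between two different boundary circles does not separate a surface.

Let $S$ be a circle with a reflection. The path $\gamma_i$ and its conjugate define an equivariant map $S\to X(\C)$ that sends the two fixed points to $a_i$ and $b_i$. The product of these maps is an equivariant map $S^n\to\PConf_n(X)(\C)$, where $S^n$ denotes the $n$-fold product. The mod $2$ \'etale cohomology of a real variety is the Borel cohomology of its complex points \cite{Cox}. So the result follows from the topological case of Lemma \ref{l:cube}.
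\end{proof}

\begin{theo}\label{t:real}
Suppose that $\bY(\R)$ has $s\geq2$ components and that $q+3\leq n\leq2^{q-1}/(q+2^{d+3})$. Then $\sigma^*$ has non-zero kernel on
\[
\HH^{q+2,q}(\SConf_n(X);\Z/2)\quad\text{and on}\quad\HH^{q+3,q}(\SConf_n(X);\Z).
\]
If $s>n$, the same is true with $\Conf_n(X)$ in place of $\SConf_n(X)$.
\end{theo}

\begin{proof}
For the first statement, take $C_1=\dots=C_n\neq C_0$. Let $u$ be the invariant class given by Theorem \ref{t:log}, and let $\bar u$ be the class of Lemma \ref{l:kernel}(1). For the second, take the $C_i$ distinct and different from $C_0$. Let $u$ be given by Theorem \ref{t:log}, and let $\bar u$ be the class of Lemma \ref{l:kernel}(2) with $E=\cH^{q+1}$. In both cases $\sigma^*\bar u=0$. By naturality, $\sigma^*$ kills $\partial\bar u$ and $\beta\partial\bar u$. It remains to show that these classes are not zero.

Let $u'$ be the pullback of $\bar u$ to $\PConf_n(X)_\R$, and let $P$ be as in Lemma \ref{l:arcs}. In the first case $u'=u$, and $(b_1,\dots,b_n)$ is the only point of $P$ in $C_1\times\dots\times C_n$. In the second case $u'=\sum_gg^*u$. A point $gy$ with $y\in P$ then lies in $C_1\times\dots\times C_n$ only if $y=(b_1,\dots,b_n)$ and $g=1$. So in both cases
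\[
u'(P)=\rho^{q+1}\neq0.
\]
Since $q+2<n$, the set $P$ is null in degree $q+2$. Lemma \ref{l:detect}(2) shows that $\partial u'$ and $\beta\partial u'$ are non-zero, and these are the pullbacks of $\partial\bar u$ and $\beta\partial\bar u$.
\end{proof}

\begin{example}\label{ex:tate}
For $s\geq2$, let $Y\subset\A^5_\Q$ be the smooth fourfold
\[
y_1^2+y_2^2+y_3^2+y_4^2=-\prod_{j=1}^{2s}(x-j),
\]
and let $X$ be the complement of the point $y=0$, $x=1$. The space $Y(\R)$ is a union of $s$ disjoint spheres. Being compact, it is the real locus of any smooth compactification. So Theorem \ref{t:real} applies to $X$.

On the other hand, the \'etale motive of $X$ is mixed Tate. Over $\Q(i)$, the left-hand side of the equation becomes $u_1v_1+u_2v_2$. The locus $u_1=u_2=0$ consists of $2s$ affine planes, and its complement is an affine bundle over $(\A^2-0)\times\A^1$. By purity, the reduced motive of $Y_{\Q(i)}$ is $\Z(2)[4]^{\oplus(2s-1)}$. By \'etale descent, the reduced \'etale motive of $Y$ is the twist of this object by the action of conjugation on $\HH_4(Y(\C);\Z)$. That group is spanned by the spheres lying over the intervals $j\leq x\leq j+1$, on which $y$ is real or purely imaginary. Conjugation preserves their orientations, so the twist is trivial. Removing a rational point keeps the motive mixed Tate.

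Thus the \'etale motivic cohomology of $\SConf_n(X)$ is stable in the classical range by \cite[Theorem 1.2]{HP}, while its motivic cohomology has no subexponential stable range.
\end{example}

\section{Instability over an arbitrary number field}\label{general}

We now replace positivity at a real place by anisotropy modulo a finite place. The Pfister form that plays the role of a sum of squares is defined over a transcendental extension of $K$. We absorb that extension into $X$ at the end.

\subsection{Quadratic forms}

The first lemma is a version of the Amer--Brumer theorem for zero-cycles; see \cite{CTL} and \cite{Vishik}. We include the proof.

\begin{lemm}\label{l:generic}
Let $\phi_1,\dots,\phi_l$ be quadratic forms in $N$ variables over $F$. Suppose that they have no common non-trivial zero in any finite extension of odd degree. Then $\sum_jx_j\phi_j$ is anisotropic over $F(x_1,\dots,x_l)$.
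\end{lemm}

\begin{proof}
Let $I\subset\PP^{N-1}\times\PP^{l-1}$ be the divisor $\sum x_j\phi_j=0$, and let $B\subset\PP^{N-1}$ be the common zero scheme of the $\phi_j$. An isotropic vector would give an element of $\mathrm{CH}_{l-1}(I)$ of degree one over $\PP^{l-1}$. Over $\PP^{N-1}-B$, the scheme $I$ is a projective bundle. So $\mathrm{CH}_{l-1}(I)$ is generated by classes supported on $B\times\PP^{l-1}$ and by restrictions of classes from $\PP^{N-1}\times\PP^{l-1}$. The former have even degree over $\PP^{l-1}$, because every closed point of $B$ has even degree. The latter have even degree because $I$ has bidegree $(2,1)$.
\end{proof}

We also need the following result of Hoffmann.

\begin{lemm}[{\cite[Main Lemma]{Hoffmann}}]\label{l:hoffmann}
Let $\phi$ be an anisotropic quadratic form over $F$ of dimension at most $2^{r-1}$. There are a field extension $E/F$ and an anisotropic $r$-fold Pfister form over $E$ that contains $\phi_E$ as a subform.
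\end{lemm}

\subsection{A class of logarithmic degree}

Fix a finite place of $K$ whose residue field $\kappa$ has odd characteristic. Choose a uniformizer $t\in K$, and a unit $a\in K$ that is not a square in $\kappa$. Let $Z\subset\A^3_K$ be the curve
\begin{equation}\label{eq:Z}
y(1-y)=t^2(m-1),\qquad m^2-az^2=1.
\end{equation}
Eliminating $m$ expresses $az^2$ as a quartic in $y$ with distinct roots. So $Z$ is smooth and geometrically connected. It contains the points $o=(0,1,0)$ and $o'=(1,1,0)$, in the coordinates $(y,m,z)$. We take $o$ as the base point.

\begin{prop}\label{p:valued}
Let $n\geq10$ and $r=\lceil2\log_2n\rceil+1$. There are a field extension $L/K$ and a non-zero reduced class in $\HH^{r+2,r}(Z_L^n;\Z/2)$.
\end{prop}

\begin{proof}
Let $c_1,\dots,c_n$ be indeterminates, and consider the function
\[
f=c_1y_1^2+\dots+c_ny_n^2-t
\]
on $Z^n$ over $K(c)$. Consider the following quadratic forms in the variables $e$, $y_i$, $m_i$, $z_i$ and $\eta_{ij}=\eta_{ji}$, where $1\leq i,j\leq n$:
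\begin{align*}
&\text{(i)}\quad y_i^2-t\eta_{ii}e, &
&\text{(ii)}\quad \eta_{ii}(e-y_i)-ty_i(m_i-e), &
&\text{(iii)}\quad e\Big(\sum_ic_i\eta_{ii}-e\Big),\\
&\text{(iv)}\quad m_i^2-az_i^2-e^2, &
&\text{(v)}\quad \sum_jc_j\eta_{ij}^2-\eta_{ii}e.
\end{align*}
Call them $\phi_1,\dots,\phi_l$. The number of variables is $1+3n+n(n+1)/2\leq n^2\leq2^{r-1}$. By \eqref{eq:Z}, all the $\phi_j$ vanish on the divisor $f=0$ if we substitute $e=1$ and $\eta_{ij}=y_iy_j/t$.

Reduce these forms modulo $t$, and consider a common zero in an extension of $\kappa(c)$ of odd degree. Then (i) gives $y_i=0$, so (ii) gives $\eta_{ii}e=0$, and (iii) gives $e=0$. The forms $\langle1,-a\rangle$ and $\langle c_1,\dots,c_n\rangle$ are anisotropic over $\kappa(c)$, and they remain so in odd degree extensions by Springer's theorem. So (iv) and (v) force all the other variables to vanish. By Lemma \ref{l:generic}, the reduction $\overline\Phi$ of $\Phi=\sum_jx_j\phi_j$ is anisotropic over $\kappa(c,x)$.

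By Lemma \ref{l:hoffmann}, $\overline\Phi$ is a subform of an anisotropic $r$-fold Pfister form $\overline\pi$ over some extension $E$ of $\kappa(c,x)$. Give $K(c,x)$ the Gauss valuation. Let $L$ be a complete discretely valued extension of it with uniformizer $t$ and residue field $E$. Lift $\overline\pi$ to a Pfister form $\pi$ over $L$ whose slots are units, and let $\omega\in\HH^r_{et}(L)$ be its symbol. Its reduction $\overline\omega\in\HH^r_{et}(E)$ is non-zero. Unimodular forms over the valuation ring of $L$ are determined by their reductions, so $\Phi$ is a subform of $\pi$.

The form $\Phi$ is isotropic over the function field of every component of the divisor $f=0$ in $Z_L^n$. Hence so is $\pi$, and $\omega$ vanishes there. Since $f$ has no poles on $Z_L^n$, we obtain
\[
u_0=(f)\cup\omega\in\cH^{r+1}(Z_L^n).
\]
Let $P=\{o,o'\}^n$. The value of $f$ is $-t$ at $(o,\dots,o)$, and is a unit at every other point of $P$. So $u_0(P)\in\HH^{r+1}_{et}(L)$ has residue $\overline\omega\neq0$. The reduced class $u=\Pi u_0$ satisfies $u(P)=u_0(P)\neq0$. Since $n\geq10$, we have $r+1<n$, so $P$ is null in degree $r+1$ by Lemma \ref{l:cube}. By Lemma \ref{l:detect}(1), the reduced class $\partial u$ is non-zero.
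\end{proof}

\subsection{The main theorem}

\begin{theo}\label{t:all}
Let $K$ be any number field, let $n\geq10$ and put $q=\lceil2\log_2n\rceil+2$. There are an admissible $K$-variety $X$ and a degree $p\in\{q+2,q+3\}$ such that
\[
\sigma^*\colon\HH^{p,q}(\Conf_n(X);\Z/2)\longrightarrow\HH^{p,q}(\Conf_{n-1}(X);\Z/2)
\]
is not injective.
\end{theo}

\begin{proof}
We omit the coefficients $\Z/2$ from the notation. By continuity, the class of Proposition \ref{p:valued} comes from a reduced class in $\HH^{q+1,q-1}(B\times Z^n)$, where $B$ is a smooth connected $K$-scheme whose function field is a subfield of $L$. This class stays non-zero when we shrink $B$. So we may assume that $B$ is a closed hypersurface in an open subscheme $U_0$ of an affine space. The purity sequence
\[
\HH^{q+2,q}((U_0-B)\times Z^n)\longrightarrow\HH^{q+1,q-1}(B\times Z^n)\longrightarrow\HH^{q+3,q}(U_0\times Z^n)
\]
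is exact and compatible with the projector $\Pi$. Hence there is a non-zero reduced class
\[
\xi\in\HH^{p,q}(U\times Z^n),
\]
where $p\in\{q+2,q+3\}$ and $U$ is a non-empty open subscheme of an affine space. Choose $b_0\in U(K)$, and put
\[
Y=U\times Z^n\times\PP^1,\qquad D=U\times Z^n\times\{\infty\},\qquad X=Y-D.
\]
Then $X$ is admissible, with base point $(b_0;o,\dots,o;\infty)\in D(K)$.

Let $\lambda\colon Y^n\to U\times Z^n$ be the morphism that records the $U$-coordinate of the first point and, for each $i$, the $i$-th $Z$-coordinate of the $i$-th point. The class $\lambda^*\xi$ is reduced. By Lemma \ref{l:kernel}(2), there is a class $\bar\xi\in\HH^{p,q}(\Conf_n(X))$ with $\sigma^*\bar\xi=0$ whose pullback to $\PConf_n(X)$ is $\sum_gg^*\lambda^*\xi$.

To see that $\bar\xi\neq0$, let $\iota\colon U\times Z^n\to\PConf_n(X)$ send $(b;\zeta_1,\dots,\zeta_n)$ to the configuration whose $i$-th point is
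\[
(b;\,o,\dots,o,\zeta_i,o,\dots,o;\,i),
\]
with $\zeta_i$ in the $i$-th position. These points are distinct because their last coordinates are. We have $\lambda\iota=\mathrm{id}$. If $g\neq1$, then some $Z$-coordinate of $\lambda g\iota$ is constantly $o$, so $(\lambda g\iota)^*\xi=0$. The pullback of $\bar\xi$ along $\iota$ is therefore $\xi$, which is not zero.
\end{proof}

\end{document}
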